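\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\wt}{\widetilde}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\La}{\Lambda}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}

\title{Conformal extensions without twistor spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

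\begin{abstract}
Conformal Patterson--Walker metrics and their modifications have been
characterized by a pure twistor spinor with integrable kernel together with an
algebraic condition on the Weyl tensor. We remove the spinor. We show that the
split-signature conformal structures satisfying the algebraic condition along an
integrable maximally isotropic distribution are precisely those given by a new
construction on projective bundles. In dimension at least ten, and for generic
Weyl curvature, the algebraic condition alone forces the structure to contain a
modified Patterson--Walker metric. This fails in dimensions six and eight.
Finally, we characterize conformal Patterson--Walker metrics in all dimensions
by a conformal Killing field subject to pointwise conditions.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a torsion-free connection on a manifold $M$ of dimension $n\ge2$, with
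Christoffel symbols $\Gamma_A{}^C{}_B$, and let $\Phi$ be a symmetric $2$-tensor
on $M$. These data define a metric of signature $(n,n)$ on $T^*M$,
\begin{equation}\label{eq-PW}
 g=2\,\dd x^A\odot\dd p_A+\bigl(\Phi_{AB}-2\,\Gamma_A{}^C{}_B\,p_C\bigr)\,
 \dd x^A\odot\dd x^B ,
\end{equation}
which goes back to \cite{PW}. We call it the \emph{Patterson--Walker metric} of
$D$ if $\Phi=0$, and a \emph{modified} Patterson--Walker metric in general.
Suppose that $D$ is \emph{special}, i.e.\ locally preserves a volume form. Once
$p_A$ and $\Phi$ are suitably weighted, the conformal class of $g$ depends on $D$
only through its projective class \cite{DT,HSSTZ,HSSZ}. It is then called a
\emph{conformal Patterson--Walker metric} if $\Phi=0$, and a \emph{modified
conformal extension} in general.

The vertical distribution $V$ of \eqref{eq-PW} is maximally isotropic, and the
Weyl tensor satisfies
\begin{equation}\label{eq-W}
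 \wt W(v,a,v',b)=0\qquad\text{for all $v,v'\in V$ and all vectors $a,b$.}
\end{equation}
The known characterizations combine such a curvature condition with a
differential equation which makes $V$ parallel. Afifi \cite{Af} characterized the
metrics \eqref{eq-PW} by a parallel $V$ and the analogue of \eqref{eq-W} for the
Riemann tensor, see also \cite{De,DM}. Hammerl, Sagerschnig, \v Silhan,
Taghavi-Chabert and \v Z\'adn\'ik \cite[Theorem 1]{HSSTZ} characterized conformal
Patterson--Walker metrics by four conditions: a pure twistor spinor $\chi$ with
integrable kernel $V$, a conformal Killing field $k\in V$, the relation
$\mathcal L_k\chi=-\frac12(n+1)\chi$, and \eqref{eq-W}. A Cartan-geometric version
is in \cite{HSSTZ-F}. The strongest conformal result known to us is due to
Hammerl, Sagerschnig, \v Silhan and \v Z\'adn\'ik \cite[Theorem A]{HSSZ}: the first
and the last of the four conditions characterize modified conformal extensions.

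Here we drop the twistor spinor as well. This requires a larger class of models.
A \emph{closed triple} $(E,\nabla,\om)$ on $M$ consists of a vector bundle $E$ of
rank $n+1$, a linear connection $\nabla$ on $E$, and a $1$-form $\om$ with values
in $\La^2E^*$ such that
\[
 \dd^\nabla\om=0 .
\]
Call $[X]\in\mathbb P(E_x)$ \emph{regular} if $a\mapsto\om_a(X,\cdot)$ is injective
on $T_xM$. On the open set of regular points, each nowhere vanishing local section
$X$ of the tautological line bundle defines a metric by
\begin{equation}\label{eq-metric}
 g(a,a)=2\,\om_a(X,\nabla_aX),
\end{equation}
and rescaling $X$ rescales $g$. The resulting conformal structure, together with
the vertical distribution of $\mathbb P(E)$, is the \emph{extension} of the triple.
We call $\om$ \emph{decomposable} if all the forms $\om_a$ vanish on a common
subbundle of $E$ of corank one. In section \ref{sec-char} we prove

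\begin{thm}\label{thm-char}
Let $\cc$ be a conformal structure of signature $(n,n)$, $n\ge2$, and let $V$ be a
maximally isotropic distribution. Then $(\cc,V)$ is locally the extension of a
closed triple if and only if:
\begin{enumerate}[(a)]
\item $V$ is integrable.
\item The Weyl tensor satisfies \eqref{eq-W}.
\end{enumerate}
The triple is locally unique up to isomorphism and the changes
$\nabla_a\mapsto\nabla_a+B\circ\om_a$ with $B\in\Gamma(\La^2E)$. For $n\ge3$, the
class $\cc$ locally contains a modified Patterson--Walker metric with vertical
distribution $V$ if and only if $\om$ is decomposable.
\end{thm}

In section \ref{sec-generic} we show that in high dimensions the differential
hypotheses are generically consequences of the algebraic one. Under \eqref{eq-W},
the Weyl tensor induces a tensor $w\in\La^2H^*\otimes\End H$ on $H=T\wt M/V$, which
we call the \emph{reduced curvature}. It lies in the space $\cW$ of tensors that
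satisfy the first Bianchi identity and have skew-symmetric Ricci contraction. For
a modified conformal extension, $w$ is the projective Weyl tensor of $D$. It then
lies in the subspace $\cW_0\subset\cW$ of totally trace-free tensors, which is cut
out by
\begin{equation}\label{eq-trace}
 \tr\bigl(\wt W(a,b)|_V\bigr)=0\qquad\text{for all $a,b$.}
\end{equation}
Definition \ref{def-generic} singles out the \emph{generic} $w$ by two explicit
rank conditions. For $n\ge5$ they hold on a dense open subset of $\cW$, and also on
a dense open subset of $\cW_0$.

\begin{thm}\label{thm-generic}
Let $n\ge5$. Let $V$ be a maximally isotropic distribution, not assumed
integrable, which satisfies \eqref{eq-W} and whose reduced curvature is generic at
a dense set of points. Then:
\begin{enumerate}[(a)]
\item $V$ is the only maximally isotropic distribution satisfying \eqref{eq-W}.
\item $V$ is integrable, and $\cc$ locally contains a modified Patterson--Walker
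metric with vertical distribution $V$.
\item $\cc$ is locally a modified conformal extension if and only if
\eqref{eq-trace} holds. In that case $V$ is locally the kernel of a pure twistor
spinor.
\end{enumerate}
\end{thm}

Thus, for generic curvature, the spinor hypothesis of \cite{HSSTZ,HSSZ} can be read
off the Weyl tensor. Neither the bound on $n$ nor the genericity can be omitted
from (b), and Theorem \ref{thm-char} covers new conformal structures for every
$n\ge3$. This is shown in section \ref{sec-special}:

\begin{thm}\label{thm-sharp}
\hfill
\begin{enumerate}[(a)]
\item Let $n=3$ or $n=4$. Every $w\in\cW$ is the reduced curvature, at some point,
of an extension whose vertical distribution is not parallel near that point for
any metric in the conformal class.
\item For every $n\ge3$ there is an extension which, near some point, is not
conformal to any modified Patterson--Walker metric, whatever its vertical
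distribution.
\end{enumerate}
\end{thm}

Finally, in section \ref{sec-sym} we return to the structures of
\cite[Theorem 1]{HSSTZ}. We characterize them with no spinor, no integrability
assumption and no genericity. For a conformal Killing field $k$ we write
$\wt D_ak=\mu a+\varphi a$, where $\wt D$ is the Levi-Civita connection of a metric
in $\cc$, the endomorphism $\mu$ is skew and $\varphi$ is a function.

\begin{thm}\label{thm-sym}
A conformal structure of signature $(n,n)$, $n\ge2$, is locally a conformal
Patterson--Walker metric if and only if there are, locally, a maximally isotropic
distribution $V$ and a conformal Killing field $k$ with nowhere dense zero set such
that:
\begin{enumerate}[(a)]
\item $k\in V$, and $k\wedge(\mu v-v)=0$ for all $v\in V$.
\item The Weyl tensor satisfies \eqref{eq-W} and \eqref{eq-trace}.
\end{enumerate}
Without \eqref{eq-trace}, the same conditions characterize the conformal classes of
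Patterson--Walker metrics of arbitrary torsion-free connections.
\end{thm}

Condition (a) is conformally invariant, since a rescaling of the metric changes
$\mu v$ by a multiple of $k$.

Our main tool is the tractor calculus of \cite{BEG}. Theorem \ref{thm-char} can be
seen as a curved version of the Kerr theorem of Hughston and Mason \cite{HM}, see
section \ref{sec-kerr}. Theorem \ref{thm-generic} is of Goldberg--Sachs type. The
idea of reading the Bianchi identity as a linear system for the intrinsic torsion
of $V$ is taken from Taghavi-Chabert \cite{TC1}, see also \cite{TC2}. There a
degenerate but otherwise generic Weyl tensor and a degenerate Cotton tensor yield
the integrability of $V$. We assume nothing on the Cotton tensor and find that $V$
is conformally parallel. Theorem \ref{thm-sym} is modelled on Sparling's
characterization of Fefferman metrics \cite{Gr}, and its proof borrows from
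\cite{CG2,HSSTZ-F} the idea of studying the square of the adjoint tractor of $k$.

\section{Patterson--Walker metrics}\label{sec-PW}

Everything below is smooth and local. We write $R(a,b,c,d)=g(R(a,b)c,d)$ and
$\Ric(b,c)=\tr(a\mapsto R(a,b)c)$. For a symmetric form $\rho$ we put
\[
 (\rho\wedge g)(a,b)c=\rho(b,c)a-\rho(a,c)b+g(b,c)\rho^\sharp a-g(a,c)\rho^\sharp b ,
\]
so that the Riemann, Weyl and Schouten tensors of $g$ are related by
$\wt R=\wt W+\wt\Rho\wedge g$. Given a maximally isotropic $V$, the metric identifies
$H=T\wt M/V$ with $V^*$. We use the same letter for a vector and its class in $H$.

\begin{lem}\label{lem-alg}
Let $R$ be an algebraic curvature tensor satisfying \eqref{eq-W}.
\begin{enumerate}[(a)]
\item $R$ vanishes whenever two of its arguments lie in $V$. Hence it induces a
tensor $r\in\La^2H^*\otimes\End H$ satisfying the first Bianchi identity.
\item $\Ric_R(b,c)=\Ric_r(b,c)+\Ric_r(c,b)$. In particular $\Ric_R(V,\cdot)=0$, and
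the Schouten tensor of $R$ is $\rho=\frac1{2n-2}\Ric_R$.
\item The Weyl part of $R$ satisfies \eqref{eq-W}. It induces the tensor
\[
 w(a,b)c=r(a,b)c-\rho(b,c)a+\rho(a,c)b ,
\]
and $\tr w(a,b)=\tr r(a,b)$.
\item $\tr\bigl(R(a,b)|_V\bigr)=-\tr r(a,b)$ and
$\tr\bigl(R(a,b)R(c,d)\bigr)=2\tr\bigl(r(a,b)r(c,d)\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first Bianchi identity gives $R(v,v',a,b)=0$, and (a) follows by the symmetries
of $R$. Let $e^i$ and $e_i$ be dual bases of $V$ and of an isotropic complement.
Then $\Ric_R(b,c)=\sum_i\bigl(R(e_i,b,c,e^i)+R(e_i,c,b,e^i)\bigr)$, which is (b).
Since $\rho(V,\cdot)=0$, the tensor $\rho\wedge g$ satisfies \eqref{eq-W} and
$\rho^\sharp$ takes values in $V$. This gives (c). For (d), note that $R(a,b)$
preserves $V\cong H^*$ and acts there as minus the transpose of $r(a,b)$.
\end{proof}

\begin{prop}\label{prop-PW}
The vertical distribution of the metric \eqref{eq-PW} is parallel and satisfies
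\eqref{eq-W}. Condition \eqref{eq-trace} holds if and only if $D$ is special, and
then $w$ is the projective Weyl tensor of $D$.
\end{prop}

\begin{proof}
This is known, cf.\ \cite{Af,HSSZ}. The Koszul formula gives
\[
 g(\wt D_a\partial_{p_B},\partial_{p_C})=0,\qquad
 g(\wt D_{\partial_{x^A}}\partial_{x^B},\partial_{p_C})=\Gamma_A{}^C{}_B .
\]
So $V$ is parallel, and the induced connection on $H$ is the pull-back of $D$. Thus
$\wt R$ satisfies \eqref{eq-W}, and $r$ is the curvature of $D$. Now apply Lemma
\ref{lem-alg}, noting that $\tr r=0$ if and only if $D$ is special.
\end{proof}

\section{Extensions of closed triples}\label{sec-construction}

\subsection{Calculus for conformal geometry}
We recall from \cite{BEG} the standard tractor bundle $\cT$, with its metric $h$, its
metric connection $\wt\nabla$ and its isotropic line subbundle. A nowhere vanishing
section $X$ of that line determines the metric
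$g(a,b)=h(\wt\nabla_aX,\wt\nabla_bX)$ in $\cc$. It also determines a splitting
$\cT=\rr Y\oplus Z(T\wt M)\oplus\rr X$, where $Y$ is isotropic, orthogonal to the image
of $Z$, and $h(X,Y)=1$. In this splitting
\begin{equation}\label{eq-tractor}
 \wt\nabla_aX=Za,\quad
 \wt\nabla_aZb=Z\wt D_ab-\wt\Rho(a,b)X-g(a,b)Y,\quad
 \wt\nabla_aY=Z\wt\Rho^\sharp a .
\end{equation}
Let $C(a,b,c)=(\wt D_a\wt\Rho)(b,c)-(\wt D_b\wt\Rho)(a,c)$ be the Cotton tensor. The
curvature $\kappa$ of $\wt\nabla$ is skew for $h$ and is determined by
\begin{equation}\label{eq-kappa}
 \kappa(a,b)X=0,\qquad \kappa(a,b)Zc=Z\wt W(a,b)c-C(a,b,c)X .
\end{equation}
With cyclic sums over $a,b,c$, the second Bianchi identity and its contraction read
\begin{gather}
 \cyc(\wt D_a\wt W)(b,c,d,e)=\cyc\bigl(C(b,c,d)g(a,e)-C(b,c,e)g(a,d)\bigr),
 \label{eq-bianchi}\\
 (2n-3)\,C(b,c,d)=\tr_g\bigl((a,e)\mapsto(\wt D_a\wt W)(b,c,d,e)\bigr).
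 \label{eq-div}
\end{gather}
The next lemma is a form of the recognition criterion of \cite{CG1}.

\begin{lem}\label{lem-recog}
Let $(\cT,h)$ be a bundle of signature $(n+1,n+1)$ over a $2n$-manifold, with a
metric connection $\nabla'$ of curvature $\kappa'$. Let $X$ be a nowhere vanishing
isotropic section such that $\kappa'X=0$ and $g(a,b)=h(\nabla'_aX,\nabla'_bX)$ is
non-degenerate. Then $\nabla'$ has the form \eqref{eq-tractor} with $\wt\Rho$ replaced
by a symmetric tensor $Q$, and
\[
 h\bigl(\kappa'(a,b)Zc,Zd\bigr)=\bigl(\wt W+(\wt\Rho-Q)\wedge g\bigr)(a,b,c,d).
\]
\end{lem}

\begin{proof}
Put $Za=\nabla'_aX$ and define $Y$ as above. As $\nabla'$ is metric, it has the form
\eqref{eq-tractor} for some metric connection on the tangent bundle and some bilinear
form $Q$. The components of $\kappa'X$ are the torsion of this connection and the
skew part of $Q$, so both vanish. Differentiating twice, we find that the
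$Z$-component of $\kappa'(a,b)Zc$ is $(\wt R-Q\wedge g)(a,b)c$.
\end{proof}

\subsection{The tractor connection of an extension}
Let $(E,\nabla,\om)$ be a closed triple, let $F$ be the curvature of $\nabla$, and let
$\pi:\wt M\to M$ be the projection of the regular set. We write
$\om_as=\om_a(s,\cdot)$. At a regular point, $a\mapsto\om_aX$ identifies $H=\pi^*TM$
with the annihilator $X^0\subset E^*$. The map $v\mapsto\nabla_vX$ identifies the
vertical space $V$ with $E/\rr X$. The metric \eqref{eq-metric} satisfies
$g(v,a)=\om_a(X,\nabla_vX)$ for $v\in V$. Hence it has signature $(n,n)$ and $V$ is
maximally isotropic.

Equip $\pi^*(E\oplus E^*)$ with the metric $h$ given by the natural pairing. Let $A$
be a $1$-form on $\wt M$ with values in $\pi^*\La^2E$ which is \emph{horizontal}, i.e.\
vanishes on $V$. It defines a metric connection
\begin{equation}\label{eq-nablaA}
 \nabla^A_a(s,\beta)=(\nabla_as+A_a\beta,\ \nabla_a\beta+\om_as),
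\end{equation}
whose curvature acts on $E$ by
\begin{equation}\label{eq-kappaA}
 \kappa^A(a,b)(s,0)=\bigl(F(a,b)s+A_a\om_bs-A_b\om_as,\ (\dd^\nabla\om)(a,b)s\bigr).
\end{equation}

\begin{prop}\label{prop-extension}
The extension of a closed triple satisfies \eqref{eq-W}, and its tractor connection
is $\nabla^A$ for some horizontal $A$.

Suppose that $F(a,b)X=0$ for all $a,b$ at some regular point $[X]$, and let
$f\in\La^2H^*\otimes\End H$ be the action of $F$ on $X^0\cong H$. If $f\in\cW$, then
$w=f$ at that point.
\end{prop}

\begin{proof}
For every $A$ we have $\nabla^A_aX=(\nabla_aX,\om_aX)$, so
$h(\nabla^A_aX,\nabla^A_aX)=g(a,a)$. By \eqref{eq-kappaA}, $\kappa^AX=0$ is equivalent to
\begin{equation}\label{eq-torsion}
 A_a\om_bX-A_b\om_aX=-F(a,b)X .
\end{equation}
Choose a section $\alpha$ of $\pi^*E^*$ with $\alpha(X)=1$. To give $A$ is to give the
tensors
\[
 A'(a,b,c)=\langle\om_cX,A_a\om_bX\rangle,\qquad
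 A''(a,b)=\langle\alpha,A_a\om_bX\rangle
\]
on $H$, where $A'$ is skew in $b,c$ and $A''$ is arbitrary. Equation
\eqref{eq-torsion} prescribes the alternations of $A'$ and $A''$ in $a,b$. The
alternation $H^*\otimes\La^2H^*\to\La^2H^*\otimes H^*$ is bijective. So there is a
unique solution with $A''$ skew, and it vanishes wherever $FX$ does.

Now Lemma \ref{lem-recog} applies to $\nabla^A$. Put $R=\wt W+(\wt\Rho-Q)\wedge g$. For
$v,v'\in V$ we have $Zv'\in E$, and $\kappa^A(v,a)E=0$ by \eqref{eq-kappaA}. Thus $R$
satisfies \eqref{eq-W}. By Lemma \ref{lem-alg} so does its Weyl part $\wt W$, and its
Schouten tensor $\wt\Rho-Q$ vanishes on insertion of $V$. Consequently the difference
between the connection \eqref{eq-tractor} and $\nabla^A$ is horizontal and
annihilates $E=\rr X\oplus ZV$. It therefore takes values in $\La^2E$ and can be added
to $A$.

At a point where $FX=0$, the solution of \eqref{eq-torsion} chosen above vanishes.
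There $\kappa^A$ acts on $(E\oplus E^*)/E$ by $F$, so the tensor induced by $R$ is
$f$. If $f\in\cW$, then $R$ is trace-free by Lemma \ref{lem-alg}(b), and so $R=\wt W$.
\end{proof}

\section{Characterization of extensions}\label{sec-char}

Let $V$ be any maximally isotropic distribution on $(\wt M,\cc)$. The subbundle
$\cV=\rr X\oplus ZV$ of $\cT$ is maximally isotropic and independent of the choice of
$X$. Its second fundamental form
\[
 \om_a(s,t)=h(\wt\nabla_as,t),\qquad s,t\in\Gamma(\cV),
\]
is a $1$-form with values in $\La^2\cV^*$. For an extension, $\cV=\pi^*E$, and this
form is the pull-back of the given $\om$ by \eqref{eq-nablaA}. In general
\eqref{eq-tractor} gives
\begin{equation}\label{eq-omega}
 \om_a(X,Zv)=g(a,v),\qquad \om_a(Zv,Zv')=\tau_a(v,v'):=g(\wt D_av,v').
\end{equation}
In particular,
\begin{equation}\label{eq-regular}
 \om_a(X,t)=0\ \text{ for all $a$}\quad\Longrightarrow\quad t\in\rr X .
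\end{equation}
By the Koszul formula, $V$ is integrable if and only if $\tau_v=0$ for all $v\in V$.
Equivalently, $\om_v=0$ for all $v\in V$, i.e.\ $\cV$ is parallel along $V$.

\begin{lem}\label{lem-flat}
If $V$ is integrable and \eqref{eq-W} holds, then $\kappa(v,v')=0$ and
$\kappa(v,a)\cV=0$ for all $v,v'\in V$ and all $a$.
\end{lem}

\begin{proof}
By \eqref{eq-kappa} and Lemma \ref{lem-alg}(a), it suffices to show that $C(b,c,d)=0$
when two of $b,c,d$ lie in $V$. Compute the trace in \eqref{eq-div} in bases $e^i,e_i$
as in Lemma \ref{lem-alg}. The term $(\wt D_{e^i}\wt W)(b,c,d,e_i)$ vanishes because
$\wt D_{e^i}$ preserves $V$. In $(\wt D_{e_i}\wt W)(b,c,d,e^i)$ three arguments of
$\wt W$ lie in $V$. Each term of the Leibniz expansion retains two of them, and so
vanishes.
\end{proof}

\begin{prop}\label{prop-char}
If $V$ is integrable and \eqref{eq-W} holds, then $(\cc,V)$ is locally the extension of
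a closed triple on the leaf space of $V$. The triple is unique up to the changes
listed in Theorem \ref{thm-char}.
\end{prop}

\begin{proof}
Take a foliation chart $M\times U$ with coordinates $(x,y)$, where $U$ is a ball about
$0$. Let $E$ be the restriction of $\cV$ to $M\times\{0\}$ and choose an isotropic
complement to it. By Lemma \ref{lem-flat}, $\wt\nabla$ is flat along the leaves.
Parallel transport along the leaves therefore identifies $\cT$ with
$\pi^*(E\oplus E^*)$ and $\cV$ with $\pi^*E$.

In a frame pulled back from $M$, the connection form $\Omega$ of $\wt\nabla$ is
horizontal, and $\kappa(\partial_y,\partial_x)=\partial_y\,\Omega(\partial_x)$. This
annihilates $E$ by Lemma \ref{lem-flat}. So the blocks $E\to E$ and $E\to E^*$ of
$\Omega$ do not depend on $y$. They define a connection $\nabla$ on $E$ and a form $\om$
on $M$. Since $\wt\nabla$ is metric, it has the form \eqref{eq-nablaA} for some
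horizontal $A$.

Formula \eqref{eq-kappaA} holds whether or not $\om$ is closed, so $\kappa X=0$ gives
$(\dd^\nabla\om)_x\,X(x,y)=0$ for all $y$. The vector $X(x,y)$ and its
$y$-derivatives $Z\partial_y$ span $E_x$. Hence $\dd^\nabla\om=0$. For the same reason
$(x,y)\mapsto[X(x,y)]$ is a local diffeomorphism into $\mathbb P(E)$. Its image consists
of regular points by \eqref{eq-omega}, and
$g(a,a)=h(\wt\nabla_aX,\wt\nabla_aX)=2\,\om_a(X,\nabla_aX)$.

By Proposition \ref{prop-extension}, every triple with extension $(\cc,V)$ arises in
this way. Here $E$ is the bundle of sections of $\cV$ parallel along the leaves and
$\om$ is the second fundamental form, so the only choice is that of the isotropic
complement. The other complements are the graphs of the sections $B$ of $\La^2E$, and
passing to such a graph replaces $\nabla_a$ by $\nabla_a-B\circ\om_a$.
\end{proof}

\begin{prop}\label{prop-normal}
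Let \eqref{eq-W} hold, and let all $\om_a$ vanish on a subbundle $\cN\subset\cV$ of
corank one. Then $V$ is integrable, and $\cN$ is the pull-back of a subbundle
$N\subset E$. Given a section $e_0$ of $E$ transverse to $N$ and coordinates $x^A$ on
$M$, there is a frame $e^A$ of $N$ such that the metric determined by $X=e_0+p_Ae^A$ is
\begin{equation}\label{eq-normal}
 g=2\,\dd x^A\odot\dd p_A+\bigl(\Phi_{AB}-2\,\Gamma_A{}^C{}_B\,p_C\bigr)
 \dd x^A\odot\dd x^B-2\,p_Ap_B\,\dd x^A\odot T^B ,
\end{equation}
where $\Phi$, $\Gamma$ and the $1$-forms $T^B$ live on $M$. If $n\ge3$, then $T^B=0$.
\end{prop}

\begin{proof}
By \eqref{eq-omega}, the covectors $\om_aX$ span a space of dimension $n\ge2$. Hence
$X\notin\cN$. For $v\in V$, the form $\om_v$ vanishes on $\cN$ and $\om_vX=0$. So
$\om_v=0$, and $V$ is integrable. If the $\om_a$ vanished on two different hyperplanes
in a fibre, they would all be proportional, which is impossible. Thus $\cN$ is
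determined by $\om$, and it descends to $E$.

The map $a\mapsto\om_a(e_0,\cdot)$ is an isomorphism $TM\to N^*$, so we can choose the
$e^A$ with $\om(e_0,e^A)=\dd x^A$. Then
\[
 \om(X,t_0e_0+t_Ae^A)=(t_A-p_At_0)\,\dd x^A .
\]
Let $T^B$ be the $e_0$-component of $\nabla e^B$. Substituting
$\nabla X=\dd p_A\,e^A+\nabla e_0+p_B\nabla e^B$ into \eqref{eq-metric} gives
\eqref{eq-normal}.

Evaluating $\dd^\nabla\om=0$ on $(e^A,e^B)$ gives
\begin{equation}\label{eq-T}
 T^A\wedge\dd x^B=T^B\wedge\dd x^A .
\end{equation}
Hence $T^A$ lies in the span of $\dd x^A$ and $\dd x^B$ for each $B\ne A$. If $n\ge3$,
this forces $T^A=t_A\,\dd x^A$ (no sum). Then \eqref{eq-T} says that $t_A=-t_B$ for all
$A\ne B$, so all $t_A$ vanish.
\end{proof}

Conversely, if $V$ is parallel for some metric in $\cc$, then $\om$ vanishes on the
subbundle $ZV$ for that metric, by \eqref{eq-omega}. So $\om$ is decomposable. Theorem
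\ref{thm-char} now follows from Propositions \ref{prop-PW}, \ref{prop-extension},
\ref{prop-char} and \ref{prop-normal}.

\section{Generic Weyl curvature}\label{sec-generic}

\subsection{Rank conditions}
We work in the exterior algebra of $H^*\oplus H$, omit the wedge sign, and put
$\La^{p,q}=\La^pH^*\otimes\La^qH$. Let $e_i$ and $\ep^i$ be dual bases of $H$ and $H^*$,
and put
\[
 q_i=\ep^ie_i\quad\text{(no sum)},\qquad \vt=q_1+\dots+q_n .
\]
A tensor $w\in\La^2H^*\otimes\End H$ defines an even derivation $\hat w$ by
\[
 \hat w\,\ep^i=0,\qquad \hat w\,e_k=\sum_{i<j}\ep^i\ep^j\,w(e_i,e_j)e_k .
\]
The first Bianchi identity says that $\hat w\vt=0$. We identify a linear map
$\tau:H\to\La^2H$ with $\sum_i\ep^i\tau_{e_i}\in\La^{1,2}$. For $\xi\in H$, the element
$\vt\xi$ is then the map $a\mapsto a\wedge\xi$.

\begin{defn}\label{def-generic}
A tensor $w\in\cW$ is \emph{generic} if:
\begin{enumerate}[(G1)]
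\item The map $\La^{1,2}/\vt\La^{0,1}\to\La^{3,2}/\vt\La^{2,1}$ induced by $\hat w$ is
injective.
\item If $\tr\bigl(w(a,b)w(c,d)\bigr)=0$ for all $b,c,d\in H$, then $a=0$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop-dense}
Condition (G2) for $n\ge3$, and condition (G1) for $n\ge5$, hold on dense open subsets
of $\cW$ and of $\cW_0$.
\end{prop}

\begin{proof}
Both conditions are Zariski open, so one example in $\cW_0$ suffices for each. Choose
non-zero numbers $\lambda_{ij}$, $i\ne j$, such that for each $i$ they are pairwise
distinct and have sum zero. Define $w$ by
\[
 \hat w\,e_i=\ep^iL_i,\qquad L_i=\sum_{j\ne i}\lambda_{ij}q_j .
\]
Thus $w(e_i,e_j)e_i=\lambda_{ij}e_j$, and $w(e_i,e_j)e_k=0$ for $k\ne i,j$. We have
$\hat wq_i=0$, and the zero sums make $w$ trace-free. So $w\in\cW_0$. The form
$\tr(w(a,b)w(c,d))$ on $\La^2H$ is diagonal, with entries
$-2\lambda_{ij}\lambda_{ji}\ne0$. This gives (G2).

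Let $n\ge5$ and suppose that $\hat w\tau\in\vt\La^{2,1}$. Define the \emph{type} of a
monomial in the $\ep^i$ and $e_i$ to be the set of indices which occur in it exactly
once. Both $\hat w$ and multiplication by $\vt$ preserve types. So we may treat the
components of $\tau$ separately. Their types have one or three elements.

\emph{Types with three elements.} We may take
$\tau=a_1\ep^1e_2e_3+a_2e_1\ep^2e_3+a_3e_1e_2\ep^3$. Then
\[
 \hat w\tau=\ep^1\ep^2e_3(a_1L_2+a_2L_1)+\ep^1e_2\ep^3(a_1L_3+a_3L_1)
 +e_1\ep^2\ep^3(a_2L_3+a_3L_2).
\]
As this is a multiple of $\vt$, the coefficients of $q_4$ and $q_5$ agree in each
bracket. With $\ell_i=\lambda_{i4}-\lambda_{i5}\ne0$ we get $a_i/\ell_i+a_j/\ell_j=0$ for
the three pairs $i,j$. Hence $\tau=0$.

\emph{Type $\{k\}$.} Here $\tau=e_kt$ with $t=\sum_{j\ne k}t_jq_j$, and
$\hat w\tau=\ep^kL_kt$. This must equal $\vt\ep^k\sum_{j\ne k}y_jq_j$ for some $y_j$, so
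\[
 \lambda_{ki}t_j+\lambda_{kj}t_i=y_i+y_j\qquad\text{for distinct $i,j\ne k$.}
\]
For distinct $i,j,l,m\ne k$, add the equations for the pairs $il$, $jm$ and subtract
those for $im$, $jl$. The result is
\begin{equation}\label{eq-slopes}
 s_{ij}=-s_{lm},\qquad\text{where}\quad
 s_{ij}=s_{ji}=\frac{t_i-t_j}{\lambda_{ki}-\lambda_{kj}} .
\end{equation}
If $n\ge6$, any five indices other than $k$, relabelled $1,\dots,5$, give
\[
 s_{12}=-s_{34}=s_{15}=-s_{23}=s_{45}=-s_{12}.
\]
So all $t_j$ are equal and $\tau\in\vt\La^{0,1}$. This proves (G1) for $n\ge6$.

For $n=5$ we perturb $w$. For each $k$, let the four numbers $\lambda_{kj}$ be
$1,2,4,-7$. Suppose that a solution of \eqref{eq-slopes} has $t_i=t_j$ for one pair.
Then $t_l=t_m$ for the complementary pair, and $s_{il}=-s_{jm}$ becomes
\[
 (t_i-t_l)(\lambda_{ki}+\lambda_{kj}-\lambda_{kl}-\lambda_{km})=0 .
\]
The second factor is non-zero, so all four $t_j$ are equal.

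With indices modulo $5$, define $w_k$ by
\[
 \hat w_k\,e_{k+2}=\ep^{k+4}\ep^{k+3}e_{k+1},\qquad
 \hat w_k\,e_{k+3}=\ep^{k+4}\ep^{k+2}e_{k+1},
\]
and $\hat w_ke_j=0$ otherwise. Then $\hat w_k\vt=0$ and all traces vanish, so
$w'=\sum_kw_k\in\cW_0$. Let $\Pi$ be the projection of $\La^{3,2}$ onto the type
$\{1,\dots,5\}$. It annihilates $\vt\La^{2,1}$ and $\hat w\La^{1,2}$. The derivation
$\hat w_k$ changes the parity of the number of occurrences of each index except $k$.
Hence, for $\tau=\sum_ke_kt^{(k)}$ with $t^{(k)}=\sum_{j\ne k}t^{(k)}_jq_j$,
\[
 \Pi\hat w'\tau=\sum_k\bigl(t^{(k)}_{k+2}-t^{(k)}_{k+3}\bigr)\,
 e_k\,\ep^{k+2}\ep^{k+4}\ep^{k+3}e_{k+1},
\]
and these five monomials are distinct. By the preceding paragraphs,
\begin{equation}\label{eq-perturb}
 \hat w\tau\in\vt\La^{2,1}\ \text{ and }\ \Pi\hat w'\tau=0
 \quad\Longrightarrow\quad\tau\in\vt\La^{0,1}.
\end{equation}
Suppose that (G1) failed for $w+\delta w'$ along a sequence of non-zero $\delta\to0$.
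Choose unit vectors $\tau_\delta\in\La^{1,2}/\vt\La^{0,1}$ in the kernels. Applying $\Pi$
gives $\Pi\hat w'\tau_\delta=0$, so a limit point of the $\tau_\delta$ contradicts
\eqref{eq-perturb}.
\end{proof}

Every $w\in\cW_0$ is the projective Weyl tensor of a special connection at some
point. Indeed, the connection on $H$ given by
\begin{equation}\label{eq-realize}
 D_ab=\partial_ab+\tfrac13\bigl(w(x,a)b+w(x,b)a\bigr),\qquad x\in H,
\end{equation}
is torsion-free, has trace-free Christoffel symbols, and has curvature $w$ at $x=0$.
By Proposition \ref{prop-PW}, the hypotheses of Theorem \ref{thm-generic} therefore hold
near a point for the conformal Patterson--Walker metric of a generic projective
structure.

\subsection{The Bianchi identity}
We regard $\tau_a$ from \eqref{eq-omega} as an element of $\La^2V^*=\La^2H$.

\begin{prop}\label{prop-rigid}
Let $n\ge3$ and let $V$ satisfy \eqref{eq-W}. At each point where (G1) holds, there is
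$\xi\in H$ such that $\tau_a=a\wedge\xi$ for all $a\in T\wt M$.
\end{prop}

\begin{proof}
Let $v,v'$ be sections of $V$. Differentiating $\wt W(b,c,v,v')=0$ gives
\begin{align*}
 (\wt D_a\wt W)(b,c,v,v')&=\tau_a\bigl(\wt W(b,c)v,v'\bigr)
   +\tau_a\bigl(v,\wt W(b,c)v'\bigr)\\
 &=-\bigl(w(b,c)\cdot\tau_a\bigr)(v,v'),
\end{align*}
where the dot is the action of $\End H$ on $\La^2H$. Put
$C_{bc}=C(b,c,\cdot)|_V\in H$. Then \eqref{eq-bianchi} with $d=v$ and $e=v'$ becomes
\begin{equation}\label{eq-key}
 \cyc w(b,c)\cdot\tau_a=\cyc a\wedge C_{bc}\qquad\text{for all $a,b,c\in T\wt M$.}
\end{equation}
Identify $H$ with a complement of $V$. Taking $a=v\in V$ and $b,c\in H$ in
\eqref{eq-key} shows that $\hat w\tau_v\in\vt\La^{1,1}$. Hence
$\hat w(\ep^1\tau_v)\in\vt\La^{2,1}$, and (G1) gives $\ep^1\tau_v=\vt\xi'$ for some
$\xi'\in H$. As a map $H\to\La^2H$, the left-hand side has rank at most one. The
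right-hand side has rank $n-1\ge2$ unless $\xi'=0$. So $\tau_v=0$.

Taking $a,b,c\in H$ in \eqref{eq-key} now shows that $\hat w\tau\in\vt\La^{2,1}$. By
(G1), $\tau=\vt\xi$ for some $\xi\in H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-generic}]
By Lemma \ref{lem-alg}(d), every maximally isotropic subspace satisfying \eqref{eq-W}
lies in
\begin{equation}\label{eq-kernel}
 \bigl\{a:\ \tr\bigl(\wt W(a,b)\wt W(c,d)\bigr)=0\ \text{ for all $b,c,d$}\bigr\}.
\end{equation}
Where (G2) holds, this space equals $V$. Part (a) follows by continuity.

The conclusion of Proposition \ref{prop-rigid} says that $\tau$ lies in a certain
subbundle. It therefore holds everywhere, with $\xi$ smooth. For $v,v'\in V$,
\eqref{eq-omega} gives
\[
 \om_a\bigl(Zv+\xi(v)X,\ Zv'+\xi(v')X\bigr)
 =\tau_a(v,v')+\xi(v)g(a,v')-\xi(v')g(a,v)=0 .
\]
So Proposition \ref{prop-normal} applies to $\cN=\{Zv+\xi(v)X: v\in V\}$ and yields (b).
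The equivalence in (c) follows from (a), (b) and Proposition \ref{prop-PW}. The vertical
distribution of a modified conformal extension is the kernel of a pure twistor spinor
by \cite[Lemma 2.6]{HSSZ}.
\end{proof}

\section{Vertical symmetries}\label{sec-sym}

A conformal Killing field $k$ determines a skew endomorphism $K$ of $\cT$, independent
of the choice of $X$, by
\[
 KX=Zk-\varphi X,\qquad
 KZa=Z\mu a-\bigl(\dd\varphi(a)+\wt\Rho(k,a)\bigr)X-g(k,a)Y .
\]
It satisfies $\wt\nabla_aK=\kappa(a,k)$, see \cite{Cap,CG2}.

\begin{lem}\label{lem-K}
Assume \eqref{eq-W}, and let $k$ be as in Theorem \ref{thm-sym}(a), with nowhere dense
zero set. Then $K$ restricts to an involution of $\cV$. Its $+1$-eigenbundle $\cN$ has
rank $n$, and all $\om_a$ vanish on $\cN$.
\end{lem}

\begin{proof}
Condition (a) and continuity give $\mu V\subset V$, so $K\cV\subset\cV$. By
\eqref{eq-kappa} and Lemma \ref{lem-alg}(a), $\kappa(a,k)$ preserves $\cV$ as well. Hence
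$h((\wt\nabla_aK)s,t)=0$ for $s,t\in\cV$, that is,
\begin{equation}\label{eq-Kinv}
 \om_a(Ks,t)+\om_a(s,Kt)=0 .
\end{equation}
In particular $\om_a(X,K^2X)=0$ for all $a$. By \eqref{eq-regular}, $K^2X=\nu X$ for some
function $\nu$.

Consider a point where $k\ne0$. The plane spanned by $X$ and $KX$ is $K$-invariant. The
quotient of $\cV$ by this plane is $V/\rr k$, on which $K$ acts as the identity by (a).
So the characteristic polynomial of $K|_\cV$ is $(z^2-\nu)(z-1)^{n-1}$. Pick a non-zero
$t\in\cV$ with $Kt=t$. By \eqref{eq-Kinv}, $\om_a((K+1)s,t)=0$ for all $s\in\cV$. If
$\nu\ne1$, then $K+1$ is invertible on $\cV$, and \eqref{eq-regular} gives $t\in\rr X$.
This is impossible since $KX\notin\rr X$. Thus $\nu=1$.

It follows that $\cV=\rr e_0\oplus\cN$, where $Ke_0=-e_0$ and $\cN$ is the generalized
eigenspace for the eigenvalue $1$. Since $K$ acts invertibly on $\La^2\cN^*$, equation
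\eqref{eq-Kinv} shows that all $\om_a$ vanish on $\cN$. As in Proposition
\ref{prop-normal}, $X\notin\cN$. For $t\in\cN$ put $t'=(K-1)t\in\cN$. Then
$\om_a(e_0,t')=0$ by \eqref{eq-Kinv}, so $\om_a(\cdot,t')=0$. By \eqref{eq-regular},
$t'\in\rr X\cap\cN=0$.

We have shown that $K|_\cV$ is an involution of trace $n-1$ wherever $k\ne0$. By
continuity this holds everywhere, and \eqref{eq-Kinv} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sym}]
For the metric \eqref{eq-PW} with $\Phi=0$, the field $k=2p_A\partial_{p_A}$ satisfies
$\mathcal L_kg=2g$ and $\wt D_vk=2v$ for $v\in V$. So $\varphi=1$ and $\mu v=v$. Together
with Proposition \ref{prop-PW}, this shows that the conditions are necessary.

Conversely, assume (a) and \eqref{eq-W}. By Lemma \ref{lem-K} and Proposition
\ref{prop-normal}, $V$ is integrable. Lemma \ref{lem-flat} gives
$\wt\nabla_vK=\kappa(v,k)=0$ for $v\in V$, so $K|_\cV$ descends to $E$. Apply Proposition
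\ref{prop-normal} with a section $e_0$ such that $Ke_0=-e_0$. For $X=e_0+p_Ae^A$ we have
\[
 2p_Ae^A-X=KX=\wt\nabla_kX-\varphi X=\dd p_A(k)\,e^A-\varphi X .
\]
Hence $\varphi=1$ and $k=2p_A\partial_{p_A}$, so that $\mathcal L_kg=2g$. The terms of
degrees $0$ and $2$ in $p$ in \eqref{eq-normal} must then vanish. Thus $g$ is the
Patterson--Walker metric of a torsion-free connection $D$. By Proposition \ref{prop-PW},
$D$ is special if and only if \eqref{eq-trace} holds.
\end{proof}

\section{Special cases and further remarks}\label{sec-special}

\subsection{Case $n=2$}
Two independent $2$-forms on $\rr^3$ have a common linear factor. So $\om$ is
decomposable wherever there are regular points, and \eqref{eq-T} says that the
endomorphism $(T^A)$ of $TM$ is trace-free. The metrics \eqref{eq-normal} then belong to
the self-dual Walker metrics classified in \cite[Theorem 7.1]{CGGV}. In this dimension
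Theorem \ref{thm-char} is thus close to known results, see also \cite{LM}.

\subsection{Non-decomposable triples}
For the proof of Theorem \ref{thm-sharp}, let $n\ge3$ and let $M$ be a neighbourhood of
$0$ in $H=\rr^n$. Let $E^*$ be the trivial bundle with fibre $\rr\alpha\oplus H$. Let
$X_0\in E_0$ be the vector annihilated by $H$ with $\alpha(X_0)=1$. For
$\tau\in\La^{1,2}$ put
\[
 \om^0_a=\alpha\wedge a+\tau_a .
\]

\begin{lem}\label{lem-test}
Let $(E,\nabla,\om)$ be a closed triple with $\om=\om^0$ at $0$, where
$\tau\notin\vt\La^{0,1}$. Suppose that at $0$ the curvature endomorphisms of $E^*$ take
values in $H$, and that their restrictions to $H$ form a tensor $f\in\cW$. Then $[X_0]$
is regular, $w=f$ at $[X_0]$, and $V$ is not parallel near $[X_0]$ for any metric in the
conformal class. If $f$ satisfies (G2), then the extension is not conformal near $[X_0]$
to any modified Patterson--Walker metric.
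\end{lem}

\begin{proof}
We have $\om^0_aX_0=a$ and $FX_0=0$, so the first two claims follow from Proposition
\ref{prop-extension}. If $V$ were parallel, all $\om^0_a$ would vanish on a hyperplane
not containing $X_0$, say on $\ker(\alpha+\xi)$ with $\xi\in H$. Then
$\om^0_a=(\alpha+\xi)\wedge a$, so $\tau\in\vt\La^{0,1}$, which is excluded. Finally, (G2)
is an open condition. If it holds, the vertical distribution of a modified
Patterson--Walker metric in the class would coincide near $[X_0]$ with \eqref{eq-kernel},
that is, with $V$. But such a distribution is parallel.
\end{proof}

\subsection{Cases $n=3$ and $n=4$}
Here we take
\[
 \tau=\ep^1e_2e_3+\ep^2e_3e_1+\ep^3e_1e_2 ,
\]
which is not in $\vt\La^{0,1}$ since it has type $\{1,2,3\}$. Recall that multiplication
by the symplectic form $\vt$ maps $\La^{p,q}$ onto $\La^{p+1,q+1}$ whenever
$p+q\ge n-1$. For a $1$-form $\Gamma$ with values in $\End E^*$ we write
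$(\Gamma\wedge\om)(a,b)=\Gamma_a\cdot\om_b-\Gamma_b\cdot\om_a$.

\begin{lem}\label{lem-onto}
For $n=3,4$, the map $\Gamma\mapsto\Gamma\wedge\om^0$ from $H^*\otimes\End E^*_0$ to
$\La^2H^*\otimes\La^2E^*_0$ is surjective.
\end{lem}

\begin{proof}
Take $\Gamma_a\alpha=T_a\in H$ and $\Gamma_a|_H=S_a\in\End H$. Then
\[
 (\Gamma\wedge\om^0)(a,b)=\alpha\wedge(S_ab-S_ba)+(S_a\cdot\tau_b-S_b\cdot\tau_a)
 +(T_a\wedge b-T_b\wedge a).
\]
The first term can be prescribed freely, and the last runs through $\vt\La^{1,1}$. Let
$I\subset\La^{2,2}$ be spanned by $\vt\La^{1,1}$ and the middle terms for those $S$ with
$S_ab=S_ba$. We must show that $I=\La^{2,2}$. For $n=3$ we already have
$\vt\La^{1,1}=\La^{2,2}$.

Let $n=4$, and let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$. Put
$\sigma_r=\sum_m\ep^m\,\iota_{\ep^r}\tau_{e_m}$, so that $\sigma_i=\ep^ke_j-\ep^je_k$ and
$\sigma_4=0$. The choice $S=(\ep^r\otimes\ep^s+\ep^s\otimes\ep^r)\otimes u$, with
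$u\in H$, shows that $(\ep^r\sigma_s+\ep^s\sigma_r)u\in I$. Thus $I$ contains
\[
 \ep^k(q_i-q_j)\,u,\qquad \ep^4\sigma_i\,u,\qquad \ep^i\sigma_i\,u
 \qquad\text{for all $u\in H$.}
\]
We check the three kinds of monomials in $\La^{2,2}$.

First, if $r,s,t,t'$ are distinct, then $\ep^re_s(q_t+q_{t'})=\vt\ep^re_s\in I$. Together
with $\ep^k(q_i-q_j)u$ for $u=e_i,e_j,e_4$ and with
$\ep^4\sigma_ie_k=-\ep^4e_jq_k$, this puts every $\ep^re_sq_t$ with $r\neq s$ in $I$.

Secondly, put $m_k=\ep^4\ep^ke_ie_j$ and $m'_k=\ep^i\ep^je_ke_4$. Then
$\ep^4\sigma_ie_i=-m_j-m_k$ and $\ep^i\sigma_ie_4=-m'_j-m'_k$. So all six monomials with
four distinct indices lie in $I$.

Thirdly, $I$ contains $q_k(q_i-q_j)$ and
$\vt(\vt-2q_4)=2(q_1q_2+q_2q_3+q_3q_1)$. Hence it contains each $q_iq_j$, and then also
$q_iq_4=\vt q_i-q_iq_j-q_iq_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp} for $n=3,4$]
Let $w\in\cW$. Since $n\le4$, there is $\gamma\in\La^{2,1}$ with $\hat w\tau=\vt\gamma$.
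Define $F^0(a,b)\in\End E^*_0$ to be $w(a,b)$ on $H$ and to map $\alpha$ to
$\gamma(a,b)\in H$. Then
\[
 \cyc F^0(b,c)\cdot\om^0_a
 =\cyc\bigl(\alpha\wedge w(b,c)a+w(b,c)\cdot\tau_a-a\wedge\gamma(b,c)\bigr)=0 .
\]
Put $\Gamma^1=\frac12F^0(x,\cdot)$, so that $\dd\Gamma^1=F^0$. The $2$-form
$\Gamma^1\wedge\om^0$ is closed and has linear coefficients. It therefore equals
$-\dd\om^2$ for a $1$-form $\om^2$ with homogeneous quadratic coefficients. For
$\om=\om^0+\om^2$ we obtain
\[
 \dd\om+\Gamma^1\wedge\om=\Gamma^1\wedge\om^2=O(|x|^3).
\]
By Lemma \ref{lem-onto}, the bundle map $\Gamma\mapsto\Gamma\wedge\om$ has a smooth right
inverse near $0$. So there is $\Gamma^3=O(|x|^3)$ with
$\Gamma^3\wedge\om=-\Gamma^1\wedge\om^2$. The connection $\nabla=\dd+\Gamma^1+\Gamma^3$ on
$E^*$ satisfies $\dd^\nabla\om=0$ and has curvature $F^0$ at $0$. Lemma \ref{lem-test} now
gives (a). It gives (b) when $w$ satisfies (G2), and such $w$ exist by Proposition
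\ref{prop-dense}.
\end{proof}

\subsection{Case $n\ge5$}
Here an explicit triple suffices.

\begin{proof}[Proof of Theorem \ref{thm-sharp} for $n\ge5$]
Write $H=\rr^2\oplus\rr^{n-2}$. By Proposition \ref{prop-dense} and \eqref{eq-realize},
there is a torsion-free connection $D$ on $\rr^{n-2}$ whose curvature $w''$ at $0$ is
trace-free and satisfies (G2). Define $\nabla$ on $E^*$ by $\nabla\alpha=0$, by
$\nabla e_i=x^1\dd x^2\otimes e_i$ for $i=1,2$, and by $D$ on the span of
$e_3,\dots,e_n$. Put
\[
 \om=\mathrm e^{-x^1x^2}\dd x^1\otimes\alpha\wedge e_1
 +\dd x^2\otimes(\alpha+e_1)\wedge e_2+\sum_{i\ge3}\dd x^i\otimes\alpha\wedge e_i .
\]
The first two summands are $\dd^\nabla$-closed by inspection, and the third because $D$ is
torsion-free. At $0$ we have $\om=\om^0$ with $\tau=\ep^2e_1e_2$. This $\tau$ has rank
one, so it is not in $\vt\La^{0,1}$. The curvature at $0$ annihilates $\alpha$, and on $H$
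it is
\[
 f=\bigl((\ep^1\wedge\ep^2)\otimes\mathrm{id}_{\rr^2}\bigr)\oplus w'' .
\]
Both summands satisfy the Bianchi identity, have skew-symmetric Ricci contraction and
satisfy (G2) on their respective factors. Hence $f\in\cW$ satisfies (G2), and Lemma
\ref{lem-test} applies.
\end{proof}

\begin{rema}
By Proposition \ref{prop-rigid}, a non-decomposable triple with $n\ge5$ has non-generic
reduced curvature at the regular points where $\om$ vanishes on no hyperplane. We do not
classify these triples.
\end{rema}

\subsection{Relation to the Kerr theorem}\label{sec-kerr}
If $\cc$ is flat, then \eqref{eq-W} is vacuous and parallel tractors trivialize $\cT$. The
map $x\mapsto E_x$ then immerses $M$ into the variety of maximally isotropic subspaces of
$\rr^{n+1,n+1}$, and $\om$ is its differential. In this case Theorem \ref{thm-char}
reduces to the description of isotropic foliations by $n$-dimensional submanifolds of that
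variety, which is the real form of the Kerr theorem of \cite{HM}. For a curved structure
the ambient variety is lost, and the equation $\dd^\nabla\om=0$ is the part of its
structure equations that survives.

\begin{thebibliography}{99}

\bibitem{Af} Z. Afifi, \emph{Riemann extensions of affine connected spaces},
Quart. J. Math. Oxford (2) \textbf{5} (1954), 312--320.

\bibitem{BEG} T. N. Bailey, M. G. Eastwood and A. R. Gover, \emph{Thomas's structure
bundle for conformal, projective and related structures}, Rocky Mountain J. Math.
\textbf{24} (1994), 1191--1217.

\bibitem{CGGV} E. Calvi\~no-Louzao, E. Garc\'ia-R\'io, P. Gilkey and
R. V\'azquez-Lorenzo, \emph{The geometry of modified Riemannian extensions},
Proc. R. Soc. A \textbf{465} (2009), 2023--2040; arXiv:0901.1633.

\bibitem{Cap} A. \v Cap, \emph{Infinitesimal automorphisms and deformations of parabolic
geometries}, J. Eur. Math. Soc. \textbf{10} (2008), 415--437.

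\bibitem{CG1} A. \v Cap and A. R. Gover, \emph{Standard tractors and the conformal ambient
metric construction}, Ann. Global Anal. Geom. \textbf{24} (2003), 231--259.

\bibitem{CG2} A. \v Cap and A. R. Gover, \emph{A holonomy characterisation of Fefferman
spaces}, Ann. Global Anal. Geom. \textbf{38} (2010), 399--412; arXiv:math/0611939.

\bibitem{De} A. Derdzinski, \emph{Noncompactness and maximum mobility of type III
Ricci-flat self-dual neutral Walker four-manifolds}, Q. J. Math. \textbf{62} (2011),
363--395; arXiv:0905.1930.

\bibitem{DM} A. Derdzinski and K. Masood, \emph{Null-projectability of Levi-Civita
connections}, arXiv:2211.01167.

\bibitem{DT} M. Dunajski and P. Tod, \emph{Four-dimensional metrics conformal to K\"ahler},
Math. Proc. Cambridge Philos. Soc. \textbf{148} (2010), 485--503; arXiv:0901.2261.

\bibitem{Gr} C. R. Graham, \emph{On Sparling's characterization of Fefferman metrics},
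Amer. J. Math. \textbf{109} (1987), 853--874.

\bibitem{HSSTZ} M. Hammerl, K. Sagerschnig, J. \v Silhan, A. Taghavi-Chabert and
V. \v Z\'adn\'ik, \emph{Conformal Patterson--Walker metrics}, arXiv:1604.08471.

\bibitem{HSSTZ-F} M. Hammerl, K. Sagerschnig, J. \v Silhan, A. Taghavi-Chabert and
V. \v Z\'adn\'ik, \emph{A projective-to-conformal Fefferman-type construction},
SIGMA \textbf{13} (2017), 081; arXiv:1510.03337.

\bibitem{HSSZ} M. Hammerl, K. Sagerschnig, J. \v Silhan and V. \v Z\'adn\'ik,
\emph{Modified conformal extensions}, arXiv:2301.04238.

\bibitem{HM} L. P. Hughston and L. J. Mason, \emph{A generalised Kerr--Robinson theorem},
Classical Quantum Gravity \textbf{5} (1988), 275--285.

\bibitem{LM} P. R. Law and Y. Matsushita, \emph{Algebraically special, real alpha
geometries}, arXiv:0808.2082.

\bibitem{PW} E. M. Patterson and A. G. Walker, \emph{Riemann extensions},
Quart. J. Math. Oxford (2) \textbf{3} (1952), 19--28.

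\bibitem{TC1} A. Taghavi-Chabert, \emph{The complex Goldberg--Sachs theorem in higher
dimensions}, J. Geom. Phys. \textbf{62} (2012), 981--1012; arXiv:1107.2283.

\bibitem{TC2} A. Taghavi-Chabert, \emph{Pure spinors, intrinsic torsion and curvature in
even dimensions}, Differential Geom. Appl. \textbf{46} (2016), 164--203; arXiv:1212.3595.

\end{thebibliography}

\end{document}
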